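\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,a4wide}
\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{\textbf{Odds, Averages, and Social Image:\\ A Short Proof That Image Concerns Can Fuel Fake News}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sisak and Denter characterize news sharing by a sender who signals either her ability or her worldview, and determine when fake news is overrepresented in what she shares. I give a short, self-contained proof. The ability equilibrium follows from three likelihood ratios, the worldview equilibrium from one bound on the belief after silence, and the results on quality from Bayes' rule in odds form. Two auxiliary claims about sharing costs are false as printed. I prove corrected versions and give a counterexample to both.
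\end{abstract}

\section{Introduction}

A person who forwards a news story reveals something about herself. If she cares about what she reveals, she will choose stories for what they say about her, and the stories that circulate may be less reliable than those she receives. \cite{SD} study this possibility for two image concerns: looking able, and having one's worldview understood.

Their main result is a characterization, for each concern, of equilibrium sharing and its effect on the quality of news. It is spread over their Propositions 1--7, which I call SD1--SD7. This paper proves it from three observations.

\begin{itemize}
\item Under the \emph{ability} motive, every posterior is the same decreasing function of a likelihood ratio. The equilibrium is found by comparing three such ratios with one (SD1).
\item Under the \emph{worldview} motive, the estimate after silence is an average of two truncated means. It therefore stays in an interval that does not depend on the receiver. This one bound yields both the existence of cutoffs and their optimality (SD4). A scalar multiplier then gives their comparative statics (SD5).
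\item Under \emph{both} motives, sharing multiplies the odds that a story is fake by an explicit factor. The results on quality can be read off that factor (SD2, SD3, SD6, SD7).
\end{itemize}

Degenerate parameter values aside, I obtain SD1, SD2, SD3, SD6, SD7 and the echo chamber effect in SD5 as stated. The two remaining claims need correction. The cost bound in SD4 can be too large, and the cost comparative statics in SD5 need a further condition. I prove the corrected statements, and Appendix~\ref{app:example} refutes the printed ones. I do not treat the authors' welfare discussion or their extensions (their Corollary~1 and Proposition~8).

\paragraph{Literature:}
The only earlier proof I know is that of \cite{SD}. I assume none of their results, but I keep their framework: the candidate strategies, the indifference conditions, the point $\xi$ and the rectangle it defines, the ordering of the cutoffs and the silence estimate, and their regularity assumption. My contribution is the shorter route from these ingredients to the results.

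The tools are classical. The equation for $\xi$ is the midpoint condition of \cite{Lloyd} for a two-level quantizer, which reappears in the common-interest signaling games of \cite{JMR}. Passing from the indifference of a marginal type to optimality for all types is the sorting argument familiar from \cite{CS}. Truncated means and a multiplier for reputational feedback are central in \cite{BT}. Applying Brouwer's theorem to a projected map is the usual way to solve a variational inequality; see \cite{HS} and \cite{FP}.

\section{Model}

\paragraph{Signals.}
The state $\omega\in\{0,1\}$ equals $1$ with true probability $p_T\in(0,1)$. A sender $S$ sees a signal $\sigma\in\{0,1\}$. With probability $q\in(0,1)$ it is \emph{fake}, and then it equals $1$ with probability $\beta$ in either state. Otherwise it is \emph{proper} and equals $\omega$ with probability $\eta\in(\frac12,1]$. Under prior $p$, a proper signal equals $1$ with probability
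\[
\varphi(p)=\eta p+(1-\eta)(1-p),
\]
which is strictly increasing in $p$. Put $\hat\beta=\varphi(p_T)\in(0,1)$.

\paragraph{Players.}
The sender faces a receiver $R$, or a unit mass of them. Player $i$ has a prior, or \emph{worldview}, $p_i\in[0,1]$. She has high ability with probability $\lambda_i>0$, where $\lambda_S+\lambda_R<1$. Ability is private, and all these characteristics are independent of one another and of the state and the signal. A high type can learn at no cost whether a signal is fake, and does so whenever it goes against her prior. A low type cannot. I assume $0<\varphi(p_R)<1$, which excludes only $\eta=1$ combined with $p_R\in\{0,1\}$.

\paragraph{Sharing and Equilibrium.}
The sender either shares $\sigma$ at cost $c\ge0$ or stays silent. Her payoff is her expected image less any cost paid. Under the ability motive, her image is the receiver's posterior that she is a high type. Under the worldview motive it is $-|p_S-\widehat p_S|$, where $\widehat p_S$ is the receiver's posterior mean of $p_S$.

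The receiver goes on to guess the state she finds more likely, but her guess does not affect the sender. To construct a Perfect Bayesian Equilibrium, it therefore suffices to find a sender strategy that is optimal against beliefs consistent with it.

\paragraph{Quality.}
Let $\gamma$ be the true probability that a shared signal is fake. By Bayes' rule,
\begin{equation}\label{eq:odds}
\frac{\gamma}{1-\gamma}=\frac{q}{1-q}\,\Lambda,
\qquad
\Lambda\equiv\frac{\Prob[\text{shared}\mid\text{fake}]}{\Prob[\text{shared}\mid\text{proper}]}.
\end{equation}
Thus $\gamma$ increases with $\Lambda$, and sharing lowers quality ($\gamma>q$) exactly when $\Lambda>1$.

\section{Sharing to Signal Ability}

\subsection{Equilibrium}

Here $p_S$ and $p_R$ are common knowledge and $\frac12<p_R\le\eta$, so high-ability receivers check a shared $0$. Let $\beta<1$.\footnote{This is implicit in SD1 and SD2. If $\beta=1$, no $0$ is fake. Then $\gamma$ is identically zero, and the low type does not mix at $c=0$.} Define
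\[
a=(1-q)(1-\varphi(p_R)),\qquad z=a+q(1-\beta),\qquad
\tilde q=\frac{q(1-\beta)}{q(1-\beta)+(1-q)(1-\varphi(p_S))}.
\]
The receiver assigns probability $a$ to a proper $0$ and $z$ to any $0$, with $0<a<z<1$. A low type holding a $0$ believes it fake with probability $\tilde q\in(0,1]$, which is strictly increasing in $p_S$. Let $\pi_1$ be the off-path belief that a sender who shares a $1$ has high ability.

\begin{prop}[Ability]\label{prop:ability}
Let
\[
c_H=\frac{1-\lambda_S}{1-\lambda_Sa},\qquad c_L=c_H-\lambda_R\tilde q .
\]
Then $0<c_L<c_H<1$, and for every $\pi_1\le\bar\pi_1\equiv1-c_H$ there is an equilibrium with the following properties.
\begin{itemize}
\item Nobody shares a $1$.
\item If $c\le c_H$, the high type checks every $0$ and shares it exactly when it is proper. If $c>c_H$, she is silent.
\item If $c<c_L$, the low type shares a $0$ with a probability $\kappa^*\in(0,1)$ that is strictly decreasing in $c$ and in $p_S$. If $c\ge c_L$, she is silent: $\kappa^*=0$.
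\end{itemize}
\end{prop}

The gap $c_H-c_L$ is the probability with which a low type expects to be caught sharing a fake.

SD1 also makes mixing conditional on $q\le\bar q(c)$, for some strictly decreasing $\bar q:[0,c_L]\to[0,1]$ with $\bar q(0)=1$ and $\bar q(c_L)=0$. My $c_L$ already accounts for $q$, so this clause is redundant. To recover the printed statement, set $\bar q(c)=1-(1-q)c/c_L>q$ for $c<c_L$, and $\bar q(c_L)=0$. The economic content of the clause is also immediate. As $q$ rises, $a$ falls and $\tilde q$ does not, so $c_L$ falls. At any given cost, the low type therefore mixes exactly when $q$ is below a threshold.\footnote{A strictly decreasing $\bar q$ cannot be chosen independently of $q$. The proof shows that $c_L>1-\lambda_S-\lambda_R$ for every $q$, so the threshold equals $1$ on a whole interval of costs.}

\subsection{The Quality of Shared News}

\begin{prop}\label{prop:abilityquality}
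In the equilibrium of Proposition~\ref{prop:ability} with $c\le c_H$,
\begin{equation}\label{eq:LA}
\Lambda=\frac{1-\beta}{1-\hat\beta}\cdot\frac{(1-\lambda_S)\kappa^*}{\lambda_S+(1-\lambda_S)\kappa^*}.
\end{equation}
Hence $\gamma$ is strictly decreasing in $c$ and $p_S$ while $c<c_L$, and is zero for $c\in[c_L,c_H]$. Moreover, $\gamma<q$ whenever $\beta\ge1-(1-\hat\beta)/(1-\lambda_S)$.
\end{prop}

The first factor reflects selection by headline and the second selection by veracity. The second is below one, so quality conditional on the headline always improves.

\section{Sharing to Signal Worldview}

\subsection{Equilibrium}

Now $p_S$ is private. It has distribution $F$, with positive density $f$ on $[0,1]$ and mean $\mu$. The distribution of $p_R$ is arbitrary, and $\E_R$ averages over it. Write
\[
m(x)=\E[p_S\mid p_S\le x],\qquad M(x)=\E[p_S\mid p_S\ge x],
\]
with $m(0)=0$ and $M(1)=1$. Both functions are continuous and strictly increasing, and $m(1)=\mu=M(0)$. Since $2x-m(x)-M(x)$ equals $-\mu$ at $0$ and $1-\mu$ at $1$, we can fix $\xi\in(0,1)$, depending only on $F$, such that
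\begin{equation}\label{eq:xi}
\xi-m(\xi)=M(\xi)-\xi .
\end{equation}

Under \emph{cutoffs} $(l,h)\in K\equiv[0,\xi]\times[\xi,1]$, the sender shares a $0$ when $p_S<l$ and a $1$ when $p_S>h$, and is otherwise silent. This rule ignores veracity, so checking a signal reveals nothing more about $p_S$. Every receiver thus estimates $m(l)$ after a shared $0$ and $M(h)$ after a shared $1$. I use these estimates off path too.

A receiver expects $\sigma=1$ with probability $w=q\beta+(1-q)\varphi(p_R)\in(0,1)$. After silence she estimates
\begin{equation}\label{eq:s}
s=\frac{wF(h)\,m(h)+(1-w)(1-F(l))\,M(l)}{wF(h)+(1-w)(1-F(l))}.
\end{equation}
If sharing induces the estimate $y$, then type $p$ gains
\[
D(p,y)=\E_R|p-s|-|p-y|-c
\]
by sharing. Let $C_l=D(l,m(l))$ and $C_h=D(h,M(h))$ be the gains of the marginal types. An equilibrium is \emph{interior} if $0<l<\xi<h<1$. Since $D$ is continuous in $p$, this entails $C_l=C_h=0$.

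\begin{prop}[Worldview]\label{prop:world}
For every $c\ge0$ there is an equilibrium with cutoffs $l<\xi<h$, in which $m(l)<s<M(h)$ for every receiver. If $c\le m(\xi)$ then $l>0$, and if $c\le1-M(\xi)$ then $h<1$. In particular, the equilibrium is interior whenever
\[
c\le\min\{m(\xi),\,1-M(\xi)\}.
\]
\end{prop}

SD4 claims interiority for $c<\min\{m(\xi),1-\xi\}$. By \eqref{eq:xi}, the two bounds agree when $\xi\le\frac12$. When $\xi>\frac12$, every conclusion except $h<1$ still holds on the printed range, and Appendix~\ref{app:example} shows that this one can fail.

For comparative statics I follow \cite{SD} in taking one receiver with known $p_R$. Their differentiation presupposes that $f$ is continuous, and I assume this too. Where $l<s<h$, the gains $C_l$ and $C_h$ equal
\[
\tilde C_l=m(l)+s-2l-c,\qquad \tilde C_h=2h-M(h)-s-c .
\]
Let $J$ be the Jacobian determinant of $(\tilde C_l,\tilde C_h)$ with respect to $(l,h)$. Their regularity assumption is the following.

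\begin{assume}\label{as:reg}
On $K$, $\partial_l\tilde C_l<0$, $\partial_h\tilde C_h>0$, and $J<0$.
\end{assume}

Write $s_l,s_h,s_w$ for the partial derivatives of \eqref{eq:s}, and put
\[
A=2-m'(l),\qquad B=2-M'(h),\qquad \alpha_l=s_l/A,\qquad \alpha_h=s_h/B .
\]

\begin{prop}\label{prop:echo}
Under Assumption~\ref{as:reg}, every interior equilibrium has
\[
\frac{\partial l}{\partial p_R}<0,\qquad \frac{\partial h}{\partial p_R}<0,\qquad
\frac{\partial l}{\partial c}<0\iff\alpha_h<\tfrac12,\qquad
\frac{\partial h}{\partial c}>0\iff\alpha_l<\tfrac12,
\]
and $\alpha_l+\alpha_h<1$. If $c\le m(\xi)$, there is at most one interior equilibrium.
\end{prop}

The first two inequalities are the echo chamber effect: a receiver who leans further toward state $1$ is sent more ones and fewer zeros. SD5 also asserts both cost inequalities unconditionally. At least one of them always holds, because $\alpha_l+\alpha_h<1$, but Appendix~\ref{app:example} shows that the other need not.

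\subsection{The Quality of Shared News}

Let $t=(1-F(h))/F(l)$ be the rate at which ones are shared relative to zeros.

\begin{prop}\label{prop:worldquality}
In any interior equilibrium, $\gamma-q$ has the sign of $(\beta-\hat\beta)(t-1)$. In particular, $\gamma=q$ if $\beta=\hat\beta$. With one receiver and Assumption~\ref{as:reg}, $\partial\gamma/\partial p_R$ has the sign of $\beta-\hat\beta$.
\end{prop}

\section{Discussion}

\cite{SD} illustrate numerically that quality can fall under each motive. The formulas above give this directly.

\begin{corollary}\label{cor:both}
Under each motive there are parameters and an equilibrium with $\gamma>q$.
\end{corollary}

The argument saves work over the original in four places.
\begin{itemize}
\item The proof of SD1 signs the low type's incentive by moving several parameters to their worst cases. It then differentiates in $q$ and takes a limit. Likelihood ratios make the signs visible for all parameters at once.
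\item The proof of SD4 differentiates the silence estimate and evaluates six extreme cases along the edges of $K$. Inequality \eqref{eq:key} below replaces all of this. It also shows that non-marginal types do not deviate, which the original does not check.
\item The proof of SD5 uses the Gale--Nikaido theorem and Cramer's rule with five matrices. Here uniqueness and comparative statics each reduce to one scalar equation.
\item The proofs of SD3 and SD6 differentiate the full expression for $\gamma$. Identity \eqref{eq:odds} makes this unnecessary.
\end{itemize}

The outside results used are the intermediate value theorem, the implicit function theorem (for Proposition~\ref{prop:echo}), and Brouwer's theorem that a continuous map of a closed rectangle into itself has a fixed point. The last is not an added ingredient, since the final step of the original proof of SD4 needs it or an equivalent.

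\appendix

\section{Mathematical Appendix}

\subsection{Proof of Proposition \ref{prop:ability}}

If an observation is $r$ times as likely from a low type as from a high type, the sender's image after it is
\[
\Pi(r)=\frac{\lambda_S}{\lambda_S+(1-\lambda_S)r}.
\]
This is strictly decreasing, with $\Pi(0)=1$ and $\Pi(1)=\lambda_S$.

Suppose the high type shares just the proper zeros, and the low type shares just zeros, each with probability $\kappa$. Then $r=\kappa$ for a $0$ found to be proper, $r=\kappa z/a$ for an unchecked $0$, and $r=(1-\kappa z)/(1-a)$ for silence. A $0$ found to be fake gives image zero, by Bayes' rule if $\kappa>0$ and by choice of off-path belief if $\kappa=0$. A sender who believes her $0$ fake with probability $x$ therefore gains image
\[
W(\kappa,x)=\lambda_R(1-x)\,\Pi(\kappa)+(1-\lambda_R)\,\Pi\!\left(\frac{\kappa z}{a}\right)-\Pi\!\left(\frac{1-\kappa z}{1-a}\right)
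\]
by sharing it. The function $W$ is continuous and strictly decreasing in each argument.

At $\kappa=1$ the three ratios are equal to, above, and below one, respectively. Hence
\[
W(1,\tilde q)<\lambda_R\lambda_S+(1-\lambda_R)\lambda_S-\lambda_S=0.
\]
At $\kappa=0$ the first two ratios vanish and the third exceeds one. Hence
\[
W(0,0)=1-\Pi\!\left(\tfrac1{1-a}\right)=c_H\in(1-\lambda_S,1),\qquad
W(0,\tilde q)=c_L>1-\lambda_S-\lambda_R>0,
\]
and $c_L<c_H$ because $\tilde q>0$.

If $c<c_L$, there is thus a unique $\kappa^*\in(0,1)$ with $W(\kappa^*,\tilde q)=c$. It is strictly decreasing in $c$ and in $\tilde q$, and so in $p_S$. If $c_L\le c\le c_H$, take $\kappa^*=0$. In both cases the low type's choice is optimal and
\[
W(\kappa^*,1)\le c\le W(\kappa^*,0).
\]
So the high type optimally checks, which is free, and shares just the proper zeros. If $c>c_H$, let everybody be silent. Silence then yields $\lambda_S$, while sharing yields at most $1-c<1-c_H<\lambda_S$.

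In every case silence yields at least $\Pi(1/(1-a))=1-c_H\ge\pi_1$, so nobody gains by sharing a $1$. \qed

\subsection{Proof of Proposition \ref{prop:abilityquality}}

A fake signal is shared with probability $(1-\beta)(1-\lambda_S)\kappa^*$, and a proper one with probability $(1-\hat\beta)(\lambda_S+(1-\lambda_S)\kappa^*)$. This gives \eqref{eq:LA}. Its second factor rises strictly from $0$ to $1-\lambda_S$ as $\kappa^*$ goes from $0$ to $1$. Since $\kappa^*<1$, all claims follow from \eqref{eq:odds} and Proposition~\ref{prop:ability}. \qed

\subsection{Proof of Proposition \ref{prop:world}}

On $K$, the estimate $s$ is an average, with positive weights, of $m(h)\in[m(\xi),\mu]$ and $M(l)\in[\mu,M(\xi)]$. As $m(\xi)<\mu<M(\xi)$, every receiver has
\begin{equation}\label{eq:key}
m(l)\le m(\xi)<s<M(\xi)\le M(h).
\end{equation}
By \eqref{eq:xi}, $\xi$ is the midpoint of $[m(\xi),M(\xi)]$, so it is closer to $s$ than to either endpoint. Therefore $C_l<0$ when $l=\xi$, and $C_h<0$ when $h=\xi$.

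Send $(l,h)\in K$ to the point of $K$ nearest to $(l+C_l,\,h-C_h)$. This map is continuous, so it has a fixed point. By the signs just found, the fixed point has $l<\xi<h$. It follows that
\[
C_l\le0,\text{ with equality if }l>0;\qquad C_h\le0,\text{ with equality if }h<1.
\]
Now $|p-s|-|p-y|$ is nonincreasing in $p$ if $y<s$, and nondecreasing if $y>s$. By \eqref{eq:key}, $D(p,m(l))$ is thus nonnegative for $p<l$ and nonpositive for $p\ge l$. Likewise $D(p,M(h))$ is nonnegative for $p>h$ and nonpositive for $p\le h$. So the fixed point is an equilibrium.

Finally, by \eqref{eq:key} again, $l=0$ would give $0\ge C_l=\E_Rs-c>m(\xi)-c$, and $h=1$ would give $0\ge C_h=1-\E_Rs-c>1-M(\xi)-c$. \qed

\subsection{Proof of Proposition \ref{prop:echo}}

By \eqref{eq:key}, $s\le l$ would give $C_l=m(l)-s-c<0$, and $s\ge h$ would give $C_h=s-M(h)-c<0$. So, with or without Assumption~\ref{as:reg}, an interior equilibrium has $l<s<h$ and solves
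\begin{equation}\label{eq:linear}
2l-m(l)=s-c,\qquad 2h-M(h)=s+c .
\end{equation}

Let $P$ be the denominator in \eqref{eq:s}. At such an equilibrium,
\[
s_l=(1-w)f(l)(s-l)/P>0,\qquad s_h=wf(h)(h-s)/P>0,
\]
and $s_w<0$ because $m(h)<M(l)$. Assumption~\ref{as:reg} says that $A>s_l$, $B>s_h$, and $J=-AB(1-\alpha_l-\alpha_h)<0$. Hence $A$, $B$ and $1-\alpha_l-\alpha_h$ are positive. Since $J\ne0$, we may differentiate \eqref{eq:linear} implicitly, which gives $A\,dl=ds-dc$ and $B\,dh=ds+dc$. Substituting into $ds=s_l\,dl+s_h\,dh+s_w\,dw$ yields
\[
(1-\alpha_l-\alpha_h)\,ds=s_w\,dw+(\alpha_h-\alpha_l)\,dc .
\]
As $dw/dp_R=(1-q)(2\eta-1)>0$, the derivatives of $s$, $l$ and $h$ in $p_R$ are negative. Setting $dw=0$ instead gives
\[
A\frac{\partial l}{\partial c}=\frac{2\alpha_h-1}{1-\alpha_l-\alpha_h},\qquad
B\frac{\partial h}{\partial c}=\frac{1-2\alpha_l}{1-\alpha_l-\alpha_h}.
\]

For uniqueness, let $c\le m(\xi)$. For each $h$, $\tilde C_l$ falls strictly from $s-c>0$ at $l=0$ to $s-M(\xi)-c<0$ at $l=\xi$, so it has exactly one root $\hat l(h)$. The function $h\mapsto\tilde C_h(\hat l(h),h)$ has derivative $J/\partial_l\tilde C_l>0$, and hence at most one root. \qed

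\subsection{Proof of Proposition \ref{prop:worldquality}}

Zeros are shared at rate $F(l)$ and ones at rate $tF(l)$, whether fake or proper. Thus
\[
\Lambda=\frac{1-\beta+\beta t}{1-\hat\beta+\hat\beta t}
=1+(\beta-\hat\beta)\,\frac{t-1}{1+\hat\beta(t-1)} .
\]
The last fraction has the sign of $t-1$ and a positive derivative in $t$. Under the hypotheses of Proposition~\ref{prop:echo} both cutoffs fall with $p_R$, so $\partial t/\partial p_R>0$. Now apply \eqref{eq:odds}. \qed

\subsection{Proof of Corollary \ref{cor:both}}

Neither equilibrium depends on $p_T$. Under the ability motive, take $\eta=1$ and $c<c_L$. Then $\hat\beta=p_T$, and \eqref{eq:LA} tends to infinity as $p_T\to1$.

Under the worldview motive, take $F$ uniform, $c=0$, $\beta=\frac12$, and one receiver with $p_R\ne\frac12$, so that $w\ne\frac12$. Proposition~\ref{prop:world} gives an interior equilibrium. If $t=1$, then $l+h=1$, and adding the equations in \eqref{eq:linear} gives $s=\frac12$. But \eqref{eq:s} then gives $s-\frac12=(1-2w)(1-h)/2\ne0$. So $t\ne1$, and Proposition~\ref{prop:worldquality} yields $\gamma>q$ for all $p_T$ on one side of $\frac12$. \qed

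\section{A Counterexample to Two Claims About Costs}\label{app:example}

This appendix only justifies the two corrections. The proofs above do not use it.

Let $f(p)$ be proportional to $e^{10p}$, and let $\psi(u)=1-u/(e^u-1)\in[0,1)$, extended smoothly to $u=0$. Then
\[
m(x)=x-\frac{\psi(10x)}{10},\qquad M(x)=1-\frac{\psi(10-10x)}{10},\qquad
\psi'(u)=\frac{(u-1)e^u+1}{(e^u-1)^2}.
\]
The numerator and denominator of $\psi'$ vanish at $0$ and have derivatives $ue^u$ and $2(e^u-1)e^u$. Hence $0<\psi'\le\frac12$, and $m',M'\in(0,1)$. So $g(x)=2x-m(x)-M(x)$ has a positive derivative, and $\xi$ is its only root. Since
\[
10\,g(0.8)=\psi(8)+\psi(2)-2<0,\qquad 10\,g(0.9)=\psi(9)+\psi(1)-1>0.9+0.4-1>0,
\]
we have $0.8<\xi<0.9$. Also $m(\xi)>0.7$ and $\mu=m(1)>0.9$.

\paragraph{The bound in SD4.}
The cost $c=0.1$ is below the printed bound $\min\{m(\xi),1-\xi\}$. Fix any distribution of $p_R$, set $\beta=0$, and let $q\to1$. Then $w\to0$ and $s-M(l)\to0$, uniformly over receivers and over $K$. As $M(l)\ge\mu>0.9$, we eventually have $s>0.9$ throughout. The triangle inequality gives $C_h\le\E_R[M(h)-s]-0.1<0$ on $K$, so there is no interior equilibrium.

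Replacing $\xi$ by another $\xi'\in(0,1)$ that depends only on $F$ does not help. SD4 would require solutions of $C_l=C_h=0$ with $l<\xi'<h$ at $c=0$, for all $q$ and $\beta$. For $\beta=0$ and $q\to1$ we have $s-M(l)\to0$, so every limit point of $l$ is a root of $g$. Thus $\xi\le\xi'$. For $\beta=1$ and $q\to1$ we have $s-m(h)\to0$, so every limit point of $h$ is a root of $g$. Thus $\xi\ge\xi'$.

\paragraph{The cost effect in SD5.}
Take one receiver, $\beta=1$ and $c=0$, and let $q\to1$, so that $w\to1$. Expression \eqref{eq:s} is smooth on $K$ up to $w=1$, where it equals $m(h)$. At $w=1$,
\[
\partial_l\tilde C_l=m'(l)-2<0,\qquad \partial_h\tilde C_h=g'(h)>0,\qquad \partial_l\tilde C_h=0 .
\]
By compactness of $K$, Assumption~\ref{as:reg} holds for $q$ near $1$. An interior equilibrium exists by Proposition~\ref{prop:world}. As just shown, $h\to\xi$, so $\alpha_h\to m'(\xi)/(2-M'(\xi))$. With $u=10(1-\xi)\in(1,2)$,
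\[
2m'(\xi)+M'(\xi)-2=\psi'(u)-2\psi'(10-u)
>\frac1{(e^2-1)^2}-\frac{2(8e^9+1)}{(e^8-1)^2}>0.024-0.015>0 .
\]
Therefore $\alpha_h>\frac12$ for $q$ near $1$. By Proposition~\ref{prop:echo}, $\partial l/\partial c>0$ at $c=0$, and by continuity also at small positive costs. A higher cost then leads more senders to share a $0$, contrary to SD5.

\end{document}
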